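\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Perturbed Global Solutions at Infinity]{Classification at Infinity of Perturbed Global Solutions to the Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every solution of the classical obstacle problem in $\R^n\setminus B_1$, $n\geq3$, differs from a unique global solution by $O(|x|^{2-n})$. When the blow-down has a one-dimensional kernel, we determine the entire coincidence set near infinity. Either it approaches a paraboloid or a cylinder, at a rate which we find exactly, or each of its two ends is empty, an analytic curve, or a smooth cusp with asymptotically ellipsoidal cross-sections. In particular, singular points escape to infinity only along analytic curves. We also prove an almost monotonicity formula at infinity for the Alt--Caffarelli--Friedman functional with the optimal error $r^{-2}$.
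\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Global solutions are the models for the behavior of a free boundary near its singular points. For the classical obstacle problem
\begin{equation}\label{eq:main}
\Delta u=\chi_{\{u>0\}},\qquad u\geq0,
\end{equation}
their classification was completed in \cite{ESW1,EFW}. It is natural to ask how much of this rigidity survives when the equation holds only outside a compact set. We call $u\in C(\R^n\setminus B_1)$ an \emph{exterior solution} if it satisfies \eqref{eq:main} in $\R^n\setminus\overline B_1$.

In the plane, complex analysis gives a precise answer. Sakai \cite{Sak1,Sak2} classified the singularities of the free boundary, including the point at infinity. Karp \cite{Karp} showed that an unbounded boundary of a simply connected quadrature domain is asymptotic to a line, a parabola or a ray, and he expected a similar picture in higher dimensions. There, Karp and Shahgholian \cite{KS} proved that the inverted free boundary is $C^1$ if the coincidence set is thick at infinity. This does not yet give an asymptotic plane.

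The closest work to ours is that of Eberle, Salib, Weiss and Shahgholian \cite{ESWS}. They consider exterior solutions in dimension $n\geq3$ such that, locally uniformly in $\R^n\setminus\{0\}$,
\begin{equation}\label{eq:blowdown}
\lim_{R\to\infty}\frac{u(Rx)}{R^2}=p(x')=\tfrac12\,x'\cdot Qx',\qquad Q>0,\quad \operatorname{tr}Q=1,
\end{equation}
where $x=(x',x_n)$. Let $E'\subset\R^{n-1}$ be the ellipsoid associated with $p$ (see Section~\ref{sec:prelim}), and let
\[
\Sigma_t=\{x'\in\R^{n-1}:u(x',t)=0\}.
\]
Adapting the local analysis of \cite{ESW2}, they prove in \cite[Theorem 1.2]{ESWS} that if $t$ is large and there is a regular free boundary point at height $t$, then $\p\Sigma_t$ is $C^2$-close to a homothetic copy of $\p E'$. Their argument gives neither the size of this copy nor a rate. It also allows singular points and infinitely many components to accumulate at infinity, as they do at finite points in Schaeffer's examples \cite{Sch} with smooth, non-analytic obstacles. The classification of exterior solutions is left open in \cite{ESWS}. The present paper settles these questions.

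\subsection{Results}
Our first result classifies exterior solutions, with no assumption on their growth or blow-down.

\begin{thm}\label{thm:class}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] For every exterior solution $u$ there is exactly one global solution $U$ such that $u-U\to0$ at infinity, and
\begin{equation}\label{eq:decay}
|u(x)-U(x)|\leq |x|^{2-n}\max_{\p B_1}|u-U|.
\end{equation}
The map $u\mapsto(u|_{\p B_1},U)$ is a bijection onto the set of all pairs $(g,U)$, where $0\leq g\in C(\p B_1)$ and $U$ is a global solution.
\item[(ii)] Suppose that $\K=\{U=0\}$ has nonempty interior, and let $\nu$ be its outer normal. Then, outside a compact set, $\p\{u>0\}$ consists of regular points and is a graph $\{y+\psi(y)\nu(y):y\in\p\K\}$, with $|\nabla^m\psi(y)|\leq C_m|y|^{2-n}$ for all $m\geq0$.
\end{enumerate}
\end{thm}

Our main result describes the whole coincidence set near infinity in the setting of \cite{ESWS}. Normal graphs are introduced in Definition~\ref{def:graph}.

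\begin{thm}\label{thm:main}
Let $n\geq3$, let $u$ be an exterior solution satisfying \eqref{eq:blowdown}, and let $U$ be as in Theorem~\ref{thm:class}. After a translation, and possibly a reflection in $x_n$, one of the following holds for some $T>0$ and all $m\geq0$.
\begin{enumerate}
\item[(i)] The set $\{U=0\}$ is a cylinder $\lambda E'\times\R$ or a paraboloid $\{x_n\geq0,\ x'\in\lambda\sqrt{x_n}E'\}$. Put $r(t)=1$ in the first case and $r(t)=\sqrt t$ in the second, and
\[
\eps(t)=\begin{cases} r(t)^{-2}|t|^{2-n},& n\geq4,\\ r(t)^{-2}|t|^{-1}(\log|t|)^{-2},& n=3.\end{cases}
\]
For $t\geq T$, all free boundary points at height $t$ are regular, and $\Sigma_t$ is bounded by a $C_m\eps(t)$-$C^m$ normal graph over $\lambda r(t)\p E'$. For $t\leq-T$ the same holds in the case of the cylinder, while $\Sigma_t=\emptyset$ in the case of the paraboloid. The rate $\eps(t)$ is optimal.
\item[(ii)] $U=p+c$ with $c\geq0$, and each of the two ends $\{u=0\}\cap\{\pm x_n\geq T\}$ is one of the following:
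\begin{enumerate}
\item[(a)] the empty set;
\item[(b)] a curve $\{(\gamma(t),\pm t):t\geq T\}$, where $\gamma$ is a convergent power series in $1/t$;
\item[(c)] a cusp: all its free boundary points are regular, and for every $t\geq T$ the set $\Sigma_{\pm t}$ is bounded by an $o(1)$-$C^m$ normal graph over a translate of $b(t)\p E'$, where
\[
b(t)^2=t^{-k}(\log t)^{O(1)}\quad\text{for some integer }k\geq n-2.
\]
\end{enumerate}
If one end is a curve, then the other is not a cusp. If $n\geq4$, then in \emph{(c)} either $b(t)^2\asymp t^{-k}$, or $n$ is odd and $b(t)^2\asymp t^{-k}\log t$.
\end{enumerate}
\end{thm}

Thus $\{u=0\}\cap\{|x_n|\geq T\}$ has at most two components. The singular set is bounded, unless near infinity the coincidence set consists of one or two analytic curves. All three types of end occur (see Appendix~\ref{app}).

The main tool of \cite{ESWS} is an almost monotonicity formula for the Alt--Caffarelli--Friedman (ACF) functional \cite{ACF},
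\[
\Phi(v,x_0,r)=r^{-4}I^+(r)I^-(r),\qquad I^\pm(r)=\int_{B_r(x_0)}\frac{|\nabla v_\pm|^2}{|x-x_0|^{n-2}},
\]
applied to the difference quotients $w_{e,h}=(w(\cdot+he)-w)/h$ of a cut-off $w$ of $u$. The error in \cite[Theorem 1.1]{ESWS} is $C(\delta,h)r^{-1/2}+\delta$ for $n\geq3$, and $C(h)r^{-1/2}\log(4R)$ for $n=2$. We do not need this formula, but we can give its sharp form.

\begin{thm}\label{thm:acf}
Let $n\geq2$, and let $0\leq w\in C^{1,1}(\R^n)$ solve \eqref{eq:main} outside $\overline B_4$. Put $L=\|D^2w\|_{L^\infty(\R^n)}$ and $M=\|\nabla w\|_{L^\infty(B_8)}$. Let $|e|=1$, and let $v=\p_ew$ or $v=w_{e,h}$ with $0<h<1$. Then, for all $x_0\in\R^n$ and $0<r<R$,
\[
\Phi(v,x_0,r)\leq\Phi(v,x_0,R)+C(n)L^3(L+M)(1+|x_0|)^{2-n}\,r^{-2}.
\]
The exponent of $r$ is optimal.
\end{thm}

The proof of Theorem~\ref{thm:class} is short. We use the obstacle replacement of \cite{ESWS}, estimate it pointwise rather than in energy, and let the radius tend to infinity. The statement is analogous to the theorem of Caffarelli and Li \cite{CL} for the Monge--Amp\`ere equation.

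The difficult part is Theorem~\ref{thm:main}(ii), where $U$ carries no information on the shape of the coincidence set. As in \cite{ESW1,EFW}, we write $u-p$ as a Newtonian potential. We truncate the source at height $R$ and minimize over $x'$, which gives a function $\phi_R(x_n)$ that is holomorphic at infinity. This function plays a role similar to that of the polynomial Ansatz in \cite{FRS,FZ}. If the volume of the coincidence set decays at a finite order, then one Laurent coefficient of $\phi_R$ dominates, and its sign decides between (a) and (c). If the decay is of infinite order, we prove that the volume vanishes near infinity. This unique continuation property rests on the positivity of the source, in the spirit of Pringsheim's theorem on power series with non-negative coefficients.

We do not describe the fine structure of $\{u=0\}$ when $U$ is a polynomial vanishing on an affine subspace of dimension at least two. In that case \eqref{eq:decay} only confines $\{u=0\}$ to within $C|x|^{1-n/2}$ of the subspace.

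\subsection{Structure of the Paper}
Section~\ref{sec:prelim} contains the facts about the obstacle problem that we use. Theorem~\ref{thm:class} and case (i) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:class}. We construct $\phi_R$ in Section~\ref{sec:reduction} and complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Theorem~\ref{thm:acf} is proved in Section~\ref{sec:acf}. The examples showing optimality are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Except in Section~\ref{sec:acf}, we assume $n\geq3$. We write $\Gamma(x)=c_n|x|^{2-n}$ for the fundamental solution of $-\Delta$, $\nabla'$ for the gradient in $x'$, and $a_\pm=\max\{\pm a,0\}$. Constants may depend on $u$ unless stated otherwise, and $a\asymp b$ means $cb\leq a\leq Cb$.

\begin{definition}\label{def:graph}
An $\eps$-$C^m$ normal graph over $a+b\,\p E'$ is a set of the form $a+b\{z+\psi(z)\nu_{E'}(z):z\in\p E'\}$ with $\|\psi\|_{C^m(\p E')}\leq\eps$.
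\end{definition}

\subsection{Comparison and global solutions}
We use freely the $C^{1,1}$ estimates, the non-degeneracy and the compactness of solutions; see \cite{PSU}. The following observation is well known (compare \cite[Section 2]{EFW}).

\begin{lem}\label{lem:kato}
Let $u_1,u_2\geq0$ satisfy $\Delta u_i=\chi_{\{u_i>0\}}+e_i$ with $e_i$ bounded. Then the Laplacians of $(u_1-u_2)_\pm$ and of $|u_1-u_2|$ are bounded below by $-|e_1-e_2|$.
\end{lem}
\begin{proof}
Apply Kato's inequality, noting that $(u_1-u_2)(\chi_{\{u_1>0\}}-\chi_{\{u_2>0\}})\geq0$.
\end{proof}

Let $p$ be as in \eqref{eq:blowdown}. There is a centered ellipsoid $E'\subset\R^{n-1}$, unique up to dilation, which is the coincidence set of a global solution $W$ in $\R^{n-1}$ with blow-down $p$. We fix one. The function $Z=W-p$ is the Newtonian potential of $E'$ minus its value at $0$. Hence there is $\kappa>0$ such that, as $|\xi|\to\infty$,
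\begin{equation}\label{eq:Z}
Z(\xi)=\begin{cases}-\kappa+o(1),&n\geq4,\\-\kappa\log|\xi|+O(1),&n=3,\end{cases}\qquad |D^jZ(\xi)|\leq C|\xi|^{-j}\quad(j=1,2).
\end{equation}
We write $W_\beta=\beta^2W(\cdot/\beta)$ and $Z_\beta=\beta^2Z(\cdot/\beta)$.

The following is the classification of \cite{EFW}; for its last assertion see also \cite[Section 2.3]{ESWS}.

\begin{prop}\label{prop:EFW}
Every global solution $U$ is convex. If $\K=\{U=0\}$ has empty interior, then $U$ is a quadratic polynomial. Otherwise $\K$ is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid. If in the latter case the blow-down of $U$ is $p(x')$, then, up to a translation and a reflection in $x_n$, $\K$ is one of the two sets in Theorem~\ref{thm:main}(i).
\end{prop}

\subsection{Stability of regular free boundaries}
We need a linear version of the convergence of regular free boundaries.

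\begin{lem}\label{lem:stab}
There are $\eps_0,\rho_0>0$ and $C_m$, depending only on $n$ and on $m$ as indicated, with the following property. Let $U$ be a global solution with $0\in\p\{U>0\}$ and $B_1(-e_n)\subset\{U=0\}$. Let $u$ solve \eqref{eq:main} in $B_1$, with $\eps=\|u-U\|_{L^\infty(B_1)}\leq\eps_0$. Then in $B_{\rho_0}$ both free boundaries are regular. They are graphs in the direction $e_n$ whose $C^m$ norms are at most $C_m$ and whose $C^m$ distance is at most $C_m\eps$. Moreover, $U(se_n)\geq s^2/4$ for $0\leq s\leq\rho_0$.
\end{lem}
\begin{proof}
A global solution which vanishes on $\{x_n\leq0\}$ and has $0$ on its free boundary equals $\frac12(x_n)_+^2$. By compactness, $\rho^{-2}U(\rho\,\cdot)\to\frac12(x_n)_+^2$ as $\rho\to0$, uniformly in $U$. So for small $\eps_0$ the regularity theory of \cite{Caf,KN} (see also \cite{PSU}) applies to both solutions in a ball of universal radius. There the free boundaries are graphs, the solutions have uniform $C^m$ bounds up to them, and $\p_{nn}u,\p_{nn}U\geq\frac12$ in the respective positivity sets.

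As in \cite{KN}, we use the partial Legendre transform $u^*(x',q)=\sup_{|x_n|\leq\rho}(qx_n-u(x',x_n))$, for small universal $\rho$. It has uniform $C^m$ bounds in a half-ball in $\{q\geq0\}$, vanishes on $\{q=0\}$, and solves the elliptic equation
\[
\frac{1+|\nabla'u^*_q|^2}{u^*_{qq}}-\Delta'u^*=1,\qquad c\leq u^*_{qq}\leq2 .
\]
The free boundary is the graph of $u^*_q(\cdot,0)$. The same holds for $U^*$, and $|u^*-U^*|\leq\eps$ by definition. The difference $u^*-U^*$ solves a linear uniformly elliptic equation with uniformly smooth coefficients and vanishes on $\{q=0\}$. The boundary Schauder estimates conclude the proof.
\end{proof}

\section{Classification of exterior solutions}\label{sec:class}

Given an exterior solution $u$, let $w=\varphi u$, where $\varphi\geq0$ is smooth, vanishes in $B_2$ and equals $1$ outside $B_3$. Then $\Delta w=\chi_{\{w>0\}}+e$ in $\R^n$, with $e$ bounded and compactly supported.

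\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $U_R$ solve \eqref{eq:main} in $B_R$ with $U_R=w$ on $\p B_R$. By Lemma~\ref{lem:kato}, the function $|w-U_R|-\Gamma*|e|$ is subharmonic, and so $|w-U_R|\leq\Gamma*|e|$ in $B_R$. This bound does not depend on $R$. Hence a subsequence of $U_R$ converges locally uniformly to a global solution $U$, and $u-U\to0$ at infinity.

The modulus of the difference of two solutions is subharmonic. The maximum principle therefore gives \eqref{eq:decay}, the uniqueness of $U$, and the injectivity of the map in (i). Given $(g,U)$, let $u_R$ solve \eqref{eq:main} in $B_R\setminus\overline B_1$, with data $g$ on $\p B_1$ and $U$ on $\p B_R$. Then $|u_R-U|\leq |x|^{2-n}\max_{\p B_1}|g-U|$. It follows that $|u_R-u_{R'}|\leq CR^{2-n}$ in $B_R\setminus B_1$ for $R'>R$. The limit of $u_R$ is the required exterior solution.

For (ii), Proposition~\ref{prop:EFW} shows that $\K$ satisfies a uniform interior ball condition. By Lemma~\ref{lem:stab} and convexity, $U\geq c\min\{1,\dist(\cdot,\K)\}^2$. Together with \eqref{eq:decay} and non-degeneracy, this shows that distant free boundary points $x$ of $u$ lie within $C|x|^{1-n/2}$ of $\p\K$. Now apply Lemma~\ref{lem:stab} at a fixed scale at each distant point $y\in\p\K$, with $\eps=C|y|^{2-n}$.
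\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:main}(i)]
Under \eqref{eq:blowdown}, $U$ has blow-down $p$. By Proposition~\ref{prop:EFW}, after a translation and a reflection, either $U=p+c$ or $\K$ is as in (i). Consider the second case. At a point of $\p\K$ of large height $t$ there is an interior ball of radius $cr(t)$, and the normal is almost orthogonal to $e_n$. By Theorem~\ref{thm:class}(ii) and Lemma~\ref{lem:stab} at scale $cr(t)$, it suffices to show that
\begin{equation}\label{eq:near}
|u-U|\leq C\eps(t)r(t)^2\quad\text{within distance $r(t)$ of }\p\K\cap\{x_n=t\}.
\end{equation}
For $n\geq4$ this is \eqref{eq:decay}.

Let $n=3$. Put $h=\log|x'|$ for the cylinder and $h=\log(|x|-x_3)$ for the paraboloid. This function is harmonic where it is finite, and it is bounded on the distant part of $\p\K$. With $\tau=\log|x|$ we have $h=\tau+Y(x/|x|)$, where $\Delta_{S^2}Y=-1$ away from the singularities of $Y$. Since $Y\in L^2(S^2)$, there is a bounded $Y_1$ with $\Delta_{S^2}Y_1=\bar Y-Y$, where $\bar Y$ is the mean of $Y$. For $K,L\in\R$ set
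\begin{equation}\label{eq:barrier}
\Psi=|x|^{-1}\big[\beta(\tau)(h+L)+(\beta''-\beta')(\tau)\,Y_1\big],\qquad\beta(\tau)=\tau^{-2}+K\tau^{-3}.
\end{equation}
From $\Delta(|x|^{-1}F)=|x|^{-3}(F_{\tau\tau}-F_\tau+\Delta_{S^2}F)$ we obtain
\[
|x|^3\Delta\Psi=(K+2+2L+2\bar Y)\tau^{-3}+O(\tau^{-4}).
\]
So for each $L$ we can choose $K$ to make $\Psi$ either superharmonic or subharmonic for large $|x|$.

Take $L$ so large that $u=U=0$ on the distant part of $\{h+L\leq1\}$, and take $\Psi$ superharmonic. For large $R$, the function $\Psi$ is positive in $\{h+L\geq1\}\setminus B_R$. The maximum principle gives $|u-U|\leq C\Psi$ there, and \eqref{eq:near} follows.
\end{proof}

\section{Reduction to one variable}\label{sec:reduction}

It remains to treat the case $U=p+c$. If $c>0$, then $\{u=0\}$ is bounded. In this section and the next we therefore assume that $U=p$. We work with the upper end; statements about the lower end follow by reflection.

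\subsection{The reduced function}
Put $f=1-\Delta w$. Fix a large $T_0$ and let $\CC=\{u=0\}\setminus B_{T_0}$. Then $f$ is bounded, $f=\chi_\CC$ outside $B_{T_0}$, and by \eqref{eq:decay}
\begin{equation}\label{eq:thin}
|y'|\leq C|y_n|^{1-n/2}\leq1\qquad\text{for }y\in\CC .
\end{equation}
Testing $-\Delta(w-p)=f$ with a cut-off at scale $R\to\infty$ and using \eqref{eq:decay}, we find that $f\in L^1(\R^n)$. By Liouville's theorem,
\[
w=p+\Gamma*f .
\]

For $(x',z)\in\mathbb C^{n-1}\times\mathbb C$ and $y\in\R^n$ with $|x'-y'|<\frac12|z-y_n|$, define
\[
G(x',z;y)=c_n(z-y_n)^{2-n}\Big(1+\frac{\sum_{j<n}(x_j-y_j)^2}{(z-y_n)^2}\Big)^{1-n/2}.
\]
This kernel is holomorphic in $(x',z)$, and it equals $\Gamma((x',z)-y)$ for real $x'$ and $z>y_n$. It satisfies
\begin{equation}\label{eq:G}
|D^jG|\leq C|z-y_n|^{2-n-j},\qquad |G-c_n(z-y_n)^{2-n}|\leq C|x'-y'|^2|z-y_n|^{-n}.
\end{equation}
For a bounded interval $I\supset(-T_0,T_0)$ let
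\[
h_I(x',z)=\int_{\{y_n\in I\}}G(x',z;y)f(y)\,dy .
\]
A subscript $R$ stands for $I=(-R,R)$. Throughout, $\delta>0$ is a small constant depending only on $n$.

\begin{lem}\label{lem:gamma}
For each $\sigma\in(0,1]$ there is $T(\sigma)$ such that the following holds if $R\geq T(\sigma)$ and $I\subset(-R,R)$. For $|z|\geq R+\sigma$, the equation $Qx'+\nabla'h_I(x',z)=0$ has a unique solution $x'=\gamma_I(z)$ with $|x'|\leq\delta\sigma$. The functions $\gamma_I$ and
\[
\phi_I(z)=p(\gamma_I(z))+h_I(\gamma_I(z),z)
\]
are holomorphic and real on the real axis, and $|\phi_I|\leq1$. For $|z|\geq\frac32R$ we have $|\gamma_I|\leq C|z|^{1-n}$ and $|\phi_I|\leq C|z|^{2-n}$.
\end{lem}
\begin{proof}
Let $|x'|\leq\delta\sigma$, and let $y\in\supp f$ with $|y_n|\leq R$, where $R$ is large. If $|y_n|\geq R/2$, then $|y'|\leq\delta\sigma$ by \eqref{eq:thin}, and $|z-y_n|\geq\sigma$. Otherwise $|y'|\leq C$ and $|z-y_n|\geq R/2$. In both cases $|x'-y'|\leq2\delta|z-y_n|$. For $j\leq2$, \eqref{eq:G} gives
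\[
|D^jh_I|\leq C\sigma^{-n}\|f\|_{L^1(\{|y_n|\geq R/2\})}+CR^{2-n},
\]
which tends to $0$ as $R\to\infty$. Hence $x'\mapsto-Q^{-1}\nabla'h_I(x',z)$ is a contraction of $\{|x'|\leq\delta\sigma\}$. For $|z|\geq\frac32R$ we have $|D^jh_I|\leq C|z|^{2-n-j}$, which gives the last assertion.
\end{proof}

By uniqueness, $\gamma_I$ does not depend on $\sigma$. We may assume that $T(\sigma)\geq T_1:=T(1)$.

Since $\gamma_R(z)$ is a non-degenerate critical point, for large $|z|$ we have $\phi_{R+\eps}(z)-\phi_R(z)=(h_{R+\eps}-h_R)(\gamma_R(z),z)+O(\eps^2)$. Summing, we obtain for $T_1\leq R<R'$ the exact formula
\begin{equation}\label{eq:envelope}
\phi_{R'}(z)-\phi_R(z)=\int_{\CC\cap\{R\leq|y_n|<R'\}}g_y(z)\,dy,\qquad g_y(z)=G(\gamma_{|y_n|}(z),z;y).
\end{equation}
The analogous formula holds when only one endpoint of $I$ moves. Expand
\[
\phi_R(z)=\sum_{k\geq n-2}a_k(R)z^{-k},\qquad g_y(z)=\sum_{k\geq n-2}\omega_k(y)z^{-k}.
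\]
By \eqref{eq:envelope}, and by Cauchy's estimate on $|z|=\frac32|y_n|$,
\begin{equation}\label{eq:ak}
a_k(R')-a_k(R)=\int_{\CC\cap\{R\leq|y_n|<R'\}}\omega_k\,dy,\qquad|\omega_k(y)|\leq C(3/2)^k|y_n|^{k-n+2}.
\end{equation}
We will need the sign of $\omega_k$, uniformly in $k$.

\begin{lem}\label{lem:omega}
If $y\in\CC$ and $|y_n|\geq\max\{T(\sigma),k\sigma\}$, then
\[
\omega_k(y)=c_n\binom{k-1}{n-3}y_n^{k-n+2}(1+\vartheta),\qquad|\vartheta|\leq\tfrac12 .
\]
\end{lem}
\begin{proof}
The main term is the coefficient of $z^{-k}$ in $c_n(z-y_n)^{2-n}$. On the circle $|z|=(1+1/k)|y_n|$ we have $|\gamma_{|y_n|}(z)-y'|\leq2\delta\sigma$. By \eqref{eq:G}, the error is at most
\[
C\delta^2\sigma^2|y_n|^{k-1}\oint|z-y_n|^{-n}|dz|\leq C\delta^2\sigma^2k^{n-1}|y_n|^{k-n}\leq C\delta^2k^{n-3}|y_n|^{k-n+2},
\]
with $C=C(n)$. Since $\binom{k-1}{n-3}\geq c(n)k^{n-3}$, it suffices to take $\delta$ small.
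\end{proof}

Let $\nu_a$ be the measure $|y_n|^{a-n+2}dy$ on $\CC$, and let
\[
\alpha=\sup\{a:\nu_a(\CC)<\infty\}\in[n-2,\infty].
\]
By \eqref{eq:ak}, the limit $a_j(\infty)=\lim_{R\to\infty}a_j(R)$ exists for every integer $j<\alpha$. We set $a_j=0$ for $j<n-2$.

\begin{lem}\label{lem:expansion}
Let $l\geq n-2$ be an integer with $l-1<\alpha$, and suppose that $a_j(\infty)=0$ for all $j<l$. Then, for large $t$ and $R=t/4$,
\[
\sup_{t/2\leq|z|\leq2t}|\phi_R(z)-a_l(R)z^{-l}|+\nu_0(\{|y_n|\geq R\})\leq Ct^{-l}\E_l(t),
\]
where
\[
\E_l(t)=\frac1t+\int\min\Big\{\frac{|y_n|}t,\frac t{|y_n|}\Big\}\,d\nu_l .
\]
\end{lem}
\begin{proof}
By \eqref{eq:ak}, the terms of the Laurent series with index $j>l$ add up to at most $Ct^{-l-1}(1+\int_{\{|y_n|<R\}}|y_n|\,d\nu_l)$. For $0\leq j<l$ we have $|a_j(R)|\leq C\nu_j(\{|y_n|\geq R\})$ and $t^{-j}\nu_j(\{|y_n|\geq R\})\leq Ct^{-l}\E_l(t)$.
\end{proof}

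\subsection{Recovering the coincidence set}
Let $t$ be large and $R=t/4$. In $\{x_n\geq t/2\}$ we have
\[
u=P+V,\qquad P=p+h_R,\qquad V=\Gamma*\chi_{\CC\cap\{|y_n|\geq R\}}\geq0,
\]
where $h_R$ now denotes the real potential. For $s\geq t/2$, the function $P(\cdot,s)$ is uniformly convex and attains its minimum $\phi_R(s)$ at $\gamma_R(s)$. Consequently,
\begin{equation}\label{eq:upper}
\Sigma_s=\emptyset\ \text{ if }\phi_R(s)>0,\qquad\text{and}\qquad|\Sigma_s|\leq C(\phi_R(s))_-^{(n-1)/2}.
\end{equation}

Let $\CC_1=\CC\cap\{t/2\leq y_n\leq2t\}$, $V_1=\Gamma*\chi_{\CC_1}$ and $H^*=\sup_{[t/2,2t]}(\phi_R)_-$. On $\CC_1$ we have $V_1\leq V=-P\leq H^*$. The superharmonic function $\Lambda(x)=\int_0^{3t}\Gamma(x-se_n)\,ds$ is at least $c\Lambda_0$ on $\CC_1$, where $\Lambda_0=\log t$ if $n=3$ and $\Lambda_0=1$ if $n\geq4$. The maximum principle gives
\begin{equation}\label{eq:V1}
V_1\leq CH^*\min\{1,\Lambda/\Lambda_0\}\qquad\text{in }\R^n .
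\end{equation}
Comparing the two sides as $|x|\to\infty$, we gain a logarithm in dimension three:
\begin{equation}\label{eq:cap}
|\CC_1|\leq C\,\frac{tH^*}{\log t}\qquad\text{if }n=3 .
\end{equation}

The next result shows that the coincidence set is a regular tube wherever $\phi_R$ is negative in a robust way.

\begin{prop}\label{prop:cusp}
Fix $k$. Let $t\to\infty$ along a sequence on which, with $R=t/4$ and some $H=H(t)\in[t^{-C},1]$,
\[
\sup_{t/2\leq|z|\leq2t}|\phi_R(z)+H(t/z)^k|+\nu_0(\{|y_n|\geq R\})=o(H).
\]
Define $b>0$ by $\kappa b^2=H$ if $n\geq4$, and by $\kappa b^2=H/\log(t/\sqrt H)$ if $n=3$. Then, for large $t$, all free boundary points at height $t$ are regular, and for each $m$ the set $\Sigma_t$ is bounded by an $o(1)$-$C^m$ normal graph over $\gamma_R(t)+b\,\p E'$. In particular, $|\Sigma_t|\asymp b^{n-1}$.
\end{prop}
\begin{proof}
We drop the subscript $R$. Fix a small $\theta>0$ and then $0<\eps\ll\theta$. Let $x_t=(\gamma(t),t)$, $\ell=t^{1-\eps}$, $B=B_\ell(x_t)$ and $\xi=x'-\gamma(x_n)$. By Cauchy's estimates, in $B$,
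\[
\phi(x_n)=-H(1+o(1)),\qquad|\phi''|\leq CHt^{-2},\qquad|\gamma'|+t|\gamma''|\leq Ct^{-n}.
\]
By the equation for $\gamma$, the function $\mathcal R=P-\phi(x_n)-p(\xi)$ is the remainder of the first order Taylor expansion of $h(\cdot,x_n)$ at $\gamma(x_n)$. It is therefore a quadratic form in $\xi$ whose coefficients are $O(t^{-n})$ in $C^2(B)$.

Let $\zeta$ be a smooth function with values in $[0,1]$ which vanishes on $2E'$ and equals $1$ outside $3E'$. For $\beta=(1\pm\theta)b$ define
\[
u_\pm=W_\beta(\xi)+\zeta(\xi/\beta)\,\mathcal R .
\]
Since $W_\beta\geq c|\xi|^2$ outside $2\beta E'$, we have $u_\pm\geq0$ and $\{u_\pm=0\}=\{\xi\in\beta E'\}$.

\smallskip
\noindent\emph{The equation.} Let $e=\Delta u_\pm-\chi_{\{u_\pm>0\}}$. Where $\xi\in3\beta E'$, the bounds above give $|e|\leq Ct^{-n}$. Elsewhere $u_\pm=P-\phi(x_n)+Z_\beta(\xi)$, so that $e=-\phi''+\p_n^2[Z_\beta(\xi)]$. By \eqref{eq:Z},
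\[
|e|\leq CHt^{-2}+Ct^{-n}b^2(b+|\xi|)^{-2}\qquad\text{in }B.
\]
The map $x\mapsto(\xi,x_n)$ is uniformly bi-Lipschitz, $\log(1/b)\leq C\log t$, and $H\leq Cb^2\log t$. Hence
\begin{equation}\label{eq:err}
\Gamma*(|e|\chi_B)\leq CHt^{-2\eps}+Ct^{-n}b^2(\log t)^2=o(b^2).
\end{equation}

\smallskip
\noindent\emph{The boundary values.} In $B$ we have $V-V_1\leq C\nu_0(\{|y_n|\geq R\})=o(H)$. Together with \eqref{eq:V1} and \eqref{eq:Z}, this gives $|u-u_\pm|\leq CH$ in $B$. Where $|\xi|\geq t^{1-2\eps}$, we have $\Lambda/\Lambda_0\leq C\eps+o(1)$, and the choice of $b$ yields
\[
u-u_\pm=V+\phi(x_n)-Z_\beta(\xi)=H\big((1\pm\theta)^2-1+O(\eps)+o(1)\big).
\]
Thus $u_+\leq u\leq u_-$ on $\p B$, except on two caps of relative area at most $Ct^{-2\eps}$.

\smallskip
\noindent\emph{Conclusion.} Apply Lemma~\ref{lem:kato} to $(u_+-u)_+$ and $(u-u_-)_+$. The caps contribute at most $CHt^{-2\eps}=o(b^2)$ to the Poisson integral in $B_{\ell/2}(x_t)$. With \eqref{eq:err} we obtain
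\[
u_+-o(b^2)\leq u\leq u_-+o(b^2)\qquad\text{in }B_{\ell/2}(x_t).
\]
By \eqref{eq:thin} this ball contains $\Sigma_t\times\{t\}$, so $\Sigma_t\subset\gamma(t)+3bE'$. Since $\theta$ is arbitrary, $b^{-2}u(x_t+bx)\to W(x')$ locally uniformly in $\R^n$. Lemma~\ref{lem:stab} and non-degeneracy complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We write $a_j^+=a_j$, and $a_j^-$ for the coefficients of the reflected solution $u(x',-x_n)$. We say that an end \emph{is} empty, a curve or a cusp if this holds for all large $T$.

Suppose that the hypotheses of Lemma~\ref{lem:expansion} hold and that
\begin{equation}\label{eq:crit}
\E_l(t)=o(|a_l(t/4)|),\qquad|a_l(t/4)|=(\log t)^{O(1)}\qquad\text{as }t\to\infty.
\end{equation}
By continuity, $a_l(R)$ has a constant sign for large $R$. If the sign is positive, the upper end is empty by \eqref{eq:upper}. If it is negative, the upper end is a cusp, by Proposition~\ref{prop:cusp} with $H=|a_l(t/4)|t^{-l}$.

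We call an end \emph{determined} if $a^\pm_l(\infty)\neq0$ for some integer $l<\alpha$. For the least such $l$ the measure $\nu_l$ is finite, so $\E_l(t)\to0$ and \eqref{eq:crit} holds. A determined end is therefore either empty, or a cusp with
\begin{equation}\label{eq:det}
|\Sigma_{\pm t}|\asymp t^{-l(n-1)/2}\quad(n\geq4),\qquad|\Sigma_{\pm t}|\asymp t^{-l}/\log t\quad(n=3).
\end{equation}
For $n=3$ the second alternative would make $\nu_l$ infinite. So in dimension three every determined end is empty.

\subsection{Decay of finite order}

\begin{prop}\label{prop:finite}
If $\alpha<\infty$, then each end is empty or a cusp as in Theorem~\ref{thm:main}(ii).
\end{prop}
\begin{proof}
We may assume that the upper end is not determined. Let $k$ be the integer with $k-1<\alpha\leq k$. We verify \eqref{eq:crit} with $l=k$.

\medskip
\noindent\emph{Case 1: $n\geq4$.} By \eqref{eq:thin} we have $\alpha>n-2$, so $k-1\geq n-2$. On an undetermined end, Lemma~\ref{lem:expansion} with $l=k-1$ and \eqref{eq:upper} give $|\Sigma_{\pm t}|\leq Ct^{-(k-1)(n-1)/2}$. The $\nu_k$-measure of the part of this end where $t\leq|y_n|\leq2t$ is then at most
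\[
Ct^{4-n-(k-1)(n-3)/2}\leq Ct^{-1}.
\]
Since $\nu_{k+1/2}(\CC)=\infty$, the lower end must be a determined cusp. By \eqref{eq:det}, $\alpha=n-3+l(n-1)/2$ for some integer $l$.

If $n$ is even, then $G(x',z;(y',-y_n))=G(x',-z;y)$, and so $a_j^-=(-1)^ja_j^+$. This is impossible, because exactly one end is determined. Hence $n$ is odd and $\alpha=k$. It follows that $\nu_k(\{t\leq-y_n\leq2t\})\asymp1$, so that $\E_k$ is bounded. By \eqref{eq:ak} and Lemma~\ref{lem:omega}, $|a_k(R)|\asymp\log R$. This proves \eqref{eq:crit}, and a resulting cusp has $b(t)^2\asymp t^{-k}\log t$.

\medskip
\noindent\emph{Case 2: $n=3$.} Here both ends may contribute at the same order. Fix $\theta\in(k-\alpha,1)$. For large integers $i$ put
\[
\mu_i^\pm=\nu_k(\{2^i\leq\pm y_n<2^{i+1}\}),\qquad q_i^\pm=a_k^\pm(2^{i-2}),\qquad N_i=\max\,(q_i^\pm)_-,
\]
where the maximum is taken over the undetermined ends. Let
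\[
S_i=2^{-\theta i}+\sup_{j}2^{-\theta|i-j|}(\mu_j^++\mu_j^-).
\]
This is finite because $k-\theta<\alpha$. From the definitions and \eqref{eq:ak},
\begin{equation}\label{eq:slow}
S_j\leq2^{\theta|i-j|}S_i,\qquad|q_j^\pm-q_i^\pm|\leq C2^{\theta|i-j|}S_i,
\end{equation}
and $\E_k(t)+|a_k^\pm(t/4)-q_i^\pm|\leq CS_i$ for $2^i\leq t\leq2^{i+1}$. On an undetermined end, Lemma~\ref{lem:expansion} and \eqref{eq:cap} give, for large $j$,
\begin{equation}\label{eq:mu}
\mu_j^\pm\leq\frac Cj\big((q_j^\pm)_-+S_j\big).
\end{equation}
On a determined end, $\mu_j^\pm=0$ for large $j$. So in all cases $\mu_j^\pm\leq Cj^{-1}(N_i+2^{\theta|i-j|}S_i)$ for large $j$. We insert this in the definition of $S_i$ for $j\geq j_0$, where $j_0$ is fixed so large that the terms containing $S_i$ can be absorbed. The terms with $j<j_0$ are $O(2^{-\theta i})$. We obtain
\[
|N_{i+1}-N_i|\leq CS_i\leq CN_i/i+C2^{-\theta i}.
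\]
If $N_i\leq2^{-\theta i/2}$ for all large $i$, then $\mu_i^\pm\leq C2^{-\theta i/2}$, which contradicts $\alpha\leq k$. Hence $N_i>2^{-\theta i/2}$ for arbitrarily large $i$, and by the last display this inequality persists. For all large $i$ we conclude that
\begin{equation}\label{eq:N}
S_i\leq CN_i/i,\qquad N_{i+1}=N_i(1+O(1/i)),\qquad i^{-C}\leq N_i\leq i^C.
\end{equation}
Summing the increments of $q_i^+$, we also get $|q_i^+|\leq i^C$. So \eqref{eq:crit} will follow once we show that
\[
X_i=(-1)^{k-1}\,i\,q_i^+/N_i\quad\text{satisfies}\quad|X_i|\to\infty .
\]

By \eqref{eq:slow} and \eqref{eq:N}, $X_{i+1}=(1+O(1/i))(X_i+O(1))$. Fix a large $K$, and suppose that $|X_i|\leq2K$, where $i$ is large depending on $K$. Then $(q_i^+)_-<N_i$. So the lower end is undetermined and $q_i^-=-N_i$. By Lemma~\ref{lem:expansion} and \eqref{eq:N}, Proposition~\ref{prop:cusp} applies to the lower end for $2^{i-2}\leq t\leq2^{i-1}$, with $H=N_it^{-k}$. It gives $\mu_{i-2}^-\geq cN_i/i$. On the other hand, \eqref{eq:mu} gives $\mu_{i-2}^+\leq CKN_i/i^2$. By \eqref{eq:ak} and Lemma~\ref{lem:omega},
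\[
(-1)^{k-1}(q_{i+1}^+-q_i^+)\geq c\mu_{i-2}^--C\mu_{i-2}^+\geq cN_i/i .
\]
Thus $X_{i+1}\geq X_i+c$ whenever $i$ is large and $|X_i|\leq2K$. Also, $X_i>2K$ implies $X_{i+1}>K$. So if $X_i$ lies in $[-K,K]$ at a late time, it leaves this interval upwards and never returns. As $K$ is arbitrary, $|X_i|\to\infty$.
\end{proof}

\subsection{Decay of infinite order}
We now prove the unique continuation property.

\begin{prop}\label{prop:flat}
If $\alpha=\infty$ and $a_k(\infty)=0$ for all $k$, then $|\CC\cap\{y_n\geq s\}|=0$ for some $s$.
\end{prop}

For $F$ holomorphic and vanishing at infinity, and $\sigma>0$, we use the Borel transform
\[
\B_\sigma[F]=\frac1{2\pi i}\oint e^{z/\sigma}F(z)\,dz,
\]
where the integral is over a large circle.

\begin{lem}\label{lem:borel}
Under the assumptions of Proposition~\ref{prop:flat}, $\B_\sigma[\phi_R]\to0$ as $R\to\infty$ for every $\sigma>0$.
\end{lem}
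\begin{proof}
Let $\sigma_1\in(0,1]$, and let $k$ be large with $k-n$ even. By Lemma~\ref{lem:omega}, $\omega_k(y)\geq c|y_n|^{k-n+2}$ on both ends when $|y_n|\geq k\sigma_1$. We use \eqref{eq:ak} with $R=k\sigma_1$ and $R'\to\infty$, and then Cauchy's estimate on $|z|=R+\sigma_1$. This gives
\[
c\,\nu_k(\{|y_n|\geq k\sigma_1\})\leq|a_k(k\sigma_1)|\leq((k+1)\sigma_1)^k .
\]
Hence $\nu_k(\CC)\leq C(2k\sigma_1)^k$ for all such $k$. Since $\sigma_1$ is arbitrary, $\int_\CC e^{\lambda|y_n|}dy<\infty$ for every $\lambda$. By \eqref{eq:ak} again,
\[
|\B_\sigma[\phi_R]|\leq\sum_k\frac{|a_k(R)|}{\sigma^{k-1}(k-1)!}\leq C\int_{\CC\cap\{|y_n|\geq R\}}e^{2|y_n|/\sigma}dy\to0.\qedhere
\]
\end{proof}

To go further we must continue $\gamma_I$ much closer to the endpoint of $I$, in a way that follows the bending of the coincidence set. The relevant quantity is
\[
\Theta(s,\sigma)=\int_{\R^n}\frac{|f(y)|}{((s-y_n)_++\sigma)^n}\,dy .
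\]
It is non-increasing in $s$, and it tends to $0$ as $s\to\infty$ for fixed $\sigma$.

\begin{lem}\label{lem:fine}
There are $\eta>0$ and $s_*$ with the following property. Let $s\geq s_*$ and $\sigma\in(0,1]$ satisfy $\Theta(s,\sigma)\leq\eta$. Let $I=(-R,s)$, where $R\geq s$ and $R$ is large depending only on $\sigma$. Let $x_*=(x_*',s)$, where $x_*'$ is any minimum point of $u(\cdot,s)$. Then $\gamma_I$ extends holomorphically from a neighborhood of infinity to $\Pi=\{\re z\geq s+\sigma\}$. For $z\in\Pi$ it solves the equation of Lemma~\ref{lem:gamma}, and
\[
|\gamma_I(z)-x_*'|\leq\delta|z-s|,\qquad|\gamma_I'(z)|\leq\delta,
\]
as well as $|\gamma_I(z)-y'|\leq2\delta|z-y_n|$ for all $y\in\supp f$ with $y_n\leq s$.
\end{lem}
\begin{proof}
Put $v=\Gamma*f$. By \eqref{eq:decay}, $|x_*'|\leq1$. Moreover, $Qx'=-\nabla'v(x)$ at $x=x_*$ and at every $x\in\CC$.

For $r\geq\sigma$ split $f=f_1+f_2$, where $f_2=f\chi_{\{y_n\geq s-2r\}}$. Then $\|f_2\|_{L^1}\leq(3r)^n\eta$, and $f_2$ is bounded. It follows that
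\begin{equation}\label{eq:split}
|\nabla\Gamma*f_2|\leq C\eta^{1/n}r\ \text{ in }\R^n,\qquad|D^2\Gamma*f_1|\leq C\eta\ \text{ in }\{x_n\geq s-r\}.
\end{equation}
For $y\in\CC$ with $y_n\leq s$, take $r=s-y_n+\sigma$. Then $|Q(y'-x_*')|\leq C\eta^{1/n}r+C\eta|y-x_*|$. If $\eta$ is small, this gives
\begin{equation}\label{eq:cone}
|y'-x_*'|\leq\delta(s-y_n+\sigma).
\end{equation}
If $s_*$ is large, \eqref{eq:cone} also holds on $\overline B_{T_0}$. So it holds for all $y\in\supp f$ with $y_n\leq s$.

Let $z\in\Pi$ and $|x'-x_*'|\leq\delta|z-s|$. For $y$ as above we have $|z-y_n|\geq\max\{|z-s|,\,s-y_n+\sigma\}$. Hence $|x'-y'|\leq2\delta|z-y_n|$, and $|D^2h_I(x',z)|\leq C\eta$ by \eqref{eq:G}.

Let $J=(-R,s-2\sigma)$. The same argument, with $3\delta$ in place of $2\delta$, gives $|D^2h_J|\leq C\eta$ on the segment from $x_*$ to $(x',z)$. Using also \eqref{eq:split} with $r=\sigma$, we find
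\begin{align*}
|\nabla'h_I(x',z)-\nabla'h_J(x',z)|&\leq C\eta\sigma,\\
|\nabla'h_J(x',z)-\nabla'h_J(x_*)|&\leq C\eta|z-s|,\\
|\nabla'h_J(x_*)-\nabla'v(x_*)|&\leq C\eta^{1/n}\sigma+CR^{1-n}.
\end{align*}
Therefore $|Q^{-1}\nabla'h_I(x',z)+x_*'|\leq\frac\delta2|z-s|$ if $\eta$ is small and $R$ is large. So $x'\mapsto-Q^{-1}\nabla'h_I(x',z)$ is a contraction of the ball $\{|x'-x_*'|\leq\delta|z-s|\}$ into its interior. By the implicit function theorem, the fixed point is holomorphic in $z$, with derivative at most $C\eta\leq\delta$. For large $|z|$ the ball contains the solution from Lemma~\ref{lem:gamma}, so the two agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
We claim that if $s\geq s_*$, $\sigma\in(0,1]$ and $\Theta(s,\sigma)\leq\eta$, then
\begin{equation}\label{eq:key}
\int_{\CC\cap\{y_n\geq s\}}e^{(y_n-s)/\sigma}\,dy\leq C,
\end{equation}
with $C$ independent of $s$ and $\sigma$.

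Suppose that $F$ is holomorphic near infinity and on $\{\re z\geq d\}$, and that $F(\infty)=0$. Then $F'=O(|z|^{-2})$. An integration by parts and a deformation of the contour give
\begin{equation}\label{eq:line}
|\B_\sigma[F]|\leq\sigma e^{d/\sigma}\int_{\{\re z=d\}}|F'(z)|\,|dz| .
\end{equation}
Let $R$ be large and $I=(-R,s)$. By Lemma~\ref{lem:fine}, on $\Pi$ we have
\[
|\phi_I'(z)|=|\p_zh_I(\gamma_I(z),z)|\leq C\int_{\{y_n<s\}}|f(y)||z-y_n|^{1-n}dy .
\]
So \eqref{eq:line} with $d=s+\sigma$ yields
\begin{equation}\label{eq:B1}
|\B_\sigma[\phi_I]|\leq C\sigma^{3-n}e^{s/\sigma}.
\end{equation}

Next let $y\in\CC$ with $s\leq y_n<R$, and put $\tilde g_y(z)=G(\gamma_{(-R,y_n)}(z),z;y)$. Since $\Theta(y_n,\sigma)\leq\eta$, Lemma~\ref{lem:fine} applies at height $y_n$, with $x_*=y$. Its two bounds on the curve show that $F=\tilde g_y-c_n(z-y_n)^{2-n}$ satisfies
\[
|F'(z)|\leq C(n)\delta^2|z-y_n|^{1-n}\qquad\text{for }\re z\geq y_n+\sigma .
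\]
We have $\B_\sigma[(z-y_n)^{2-n}]=\sigma^{3-n}e^{y_n/\sigma}/(n-3)!$. Since $\delta$ is small, \eqref{eq:line} gives
\begin{equation}\label{eq:B2}
\B_\sigma[\tilde g_y]\geq c\,\sigma^{3-n}e^{y_n/\sigma}.
\end{equation}
The one-sided version of \eqref{eq:envelope} reads
\[
\B_\sigma[\phi_R]-\B_\sigma[\phi_I]=\int_{\CC\cap\{s\leq y_n<R\}}\B_\sigma[\tilde g_y]\,dy .
\]
We insert \eqref{eq:B1} and \eqref{eq:B2} and let $R\to\infty$. By Lemma~\ref{lem:borel} we obtain \eqref{eq:key}.

We now iterate. Let $\sigma_i=2^{-i}\sigma_0$ and $s_{i+1}=s_i+\sqrt{\sigma_i}$, and suppose that $\Theta(s_i,\sigma_i)\leq\eta$. If $y_n\leq s_i+\frac12\sqrt{\sigma_i}$, then $s_{i+1}-y_n+\sigma_{i+1}\geq(s_i-y_n)_++\sigma_i$. The remaining part of $\CC$ is controlled by \eqref{eq:key}. Hence
\[
\Theta(s_{i+1},\sigma_{i+1})\leq\Theta(s_i,\sigma_i)+C\sigma_i^{-n}e^{-1/(2\sqrt{\sigma_i})}.
\]
Choose $\sigma_0$ so small that the last terms have sum at most $\eta/2$. Then choose $s_0\geq s_*$ with $\Theta(s_0,\sigma_0)\leq\eta/2$. By induction, $\Theta(s_i,\sigma_i)\leq\eta$ for all $i$. The heights $s_i$ increase to a finite limit $s$, and
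\[
|\CC\cap\{y_n\geq s\}|\leq\sigma_i^n\,\Theta(s_i,\sigma_i)\to0.\qedhere
\]
\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dichotomy and the estimate in (i) were proved in Section~\ref{sec:class}. The optimality of the rate is shown in Appendix~\ref{app}. In case (ii) we may assume that $U=p$. If $\alpha<\infty$, Proposition~\ref{prop:finite} applies.

Let $\alpha=\infty$. Determined ends are empty by \eqref{eq:det}, and undetermined ends have measure zero far out by Proposition~\ref{prop:flat}. So for large $R$ we have $u=p+h_R$ in $\{x_n>R\}$, and $\phi_R$ does not depend on $R$. If the upper end is undetermined, then all Laurent coefficients of $\phi_R$ vanish. Hence $\min u(\cdot,t)=\phi_R(t)=0$ and $\Sigma_t=\{\gamma_R(t)\}$ for all large $t$. This is alternative (b). Finally, curves arise only when $\alpha=\infty$, and cusps only when $\alpha<\infty$.
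\end{proof}

\section{Almost monotonicity of the ACF functional}\label{sec:acf}

\begin{proof}[Proof of Theorem~\ref{thm:acf}]
We follow the classical computation of \cite{ACF} and keep track of the defect. We have $|\nabla v|\leq L$ in $\R^n$ and $|v|\leq M$ in $B_7$. By Lemma~\ref{lem:kato} (letting $h\to0$ if $v=\p_ew$), the functions $v_\pm$ are subharmonic outside $\overline B_5$.

Let $\zeta\in C_c^\infty(B_7)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $B_6$. We test $\Delta v_\pm\geq0$ in $B_r(x_0)$ with $(1-\zeta)v_\pm|x-x_0|^{2-n}$, regularizing in the usual way. The interior and boundary terms that contain $\zeta$ are bounded by
\[
D=C(n)L(L+M)(1+|x_0|)^{2-n}.
\]
For almost every $r$ this gives
\[
I^\pm(r)\leq J^\pm(r)+D,\qquad J^\pm(r)=r^{2-n}\int_{\p B_r(x_0)}\Big(v_\pm\p_rv_\pm+\frac{n-2}{2r}v_\pm^2\Big).
\]
By the Friedland--Hayman inequality, as in the proof of the ACF formula (see \cite[Chapter 2]{PSU}), there are $\gamma_\pm(r)\geq0$ with $\gamma_++\gamma_-=2$ such that $r(I^\pm)'\geq2\gamma_\pm J^\pm$. Since $I^\pm\leq CL^2r^2$, we obtain
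\[
r^5\Phi'=r(I^+)'I^-+r(I^-)'I^+-4I^+I^-\geq-2D(\gamma_+I^-+\gamma_-I^+)\geq-CDL^2r^2 .
\]
Integration from $r$ to $R$ proves the inequality.

For the optimality, let $w=|x|^2/(2n)+\psi$, where $0\neq\psi\in C_c^\infty(B_4\cap\{x_1>1\})$ is small in $C^2$. Take $v=\p_1w$ and $x_0=0$. For $r\geq4$ we have $I^-=ar^2$ and $I^+=ar^2+d(\psi)$, where $a>0$ and
\[
d(\psi)=\int\Big(\frac2n\p_{11}\psi+|\nabla\p_1\psi|^2\Big)|x|^{2-n}dx .
\]
Since $d(\psi)+d(-\psi)>0$, we may assume that $d(\psi)>0$. Then $\Phi(v,0,r)=a^2+a\,d(\psi)r^{-2}$.
\end{proof}

\appendix
\section{Examples}\label{app}

\subsection*{The rate in Theorem~\ref{thm:main}(i)}
Let $U$ be a cylinder or paraboloid solution with $\K\cap\overline B_1=\emptyset$, and let $u$ be the exterior solution with data $(g,U)$, where $g>U$. By Lemma~\ref{lem:kato}, $u\geq U$. Hence $u-U$ is positive and harmonic in $\Omega=\{U>0\}\setminus\overline B_1$. We pass to the coordinates of Theorem~\ref{thm:main}(i) and claim that, for large $t$, every point of $\p\K\cap\{x_n=t\}$ has distance at least $c\,\eps(t)r(t)$ from $\{u=0\}$.

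It suffices to find a function $\Psi$, subharmonic in the distant part of $\Omega$, with the following properties: $\limsup_{|x|\to\infty}\Psi\leq0$; $\Psi\leq0$ near $\p\K$; and, for some large fixed $M$,
\[
\Psi\geq c\,\eps(t)r(t)^2\quad\text{on }\{x_n=t,\ |x'|=Mr(t)\}.
\]
Indeed, the maximum principle then gives $u-U\geq c\Psi$. The Harnack inequality and Hopf's lemma at scale $r(t)$ give $|\nabla u|\geq c\,\eps(t)r(t)$ on $\p\K\cap\{x_n=t\}$. The claim follows, because $D^2u$ is bounded there and $\nabla u=0$ on $\{u=0\}$.

For $n=3$, take \eqref{eq:barrier} with $L$ very negative and with $K$ chosen to make $\Psi$ subharmonic. For $n\geq4$, take
\[
\Psi(x)=|x|^{2-n}-C_1\int_{\{|s|\geq s_0,\ se_n\in\K\}}|x-se_n|^{2-n}|s|^{2-n}r(s)^{n-3}\,ds .
\]
Near $\p\K\setminus B_{2s_0}$ the integral is at least $c|x|^{2-n}$, with $c$ independent of $s_0$. This fixes $C_1$. On $\{x_n=t,\ |x'|=Mr(t)\}$ the integral is at most $Ct^{2-n}(M^{3-n}+s_0^{(3-n)/2})$. It remains to take $M$ and $s_0$ large.

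\subsection*{The three types of end}
The solutions $p+|x|^{2-n}$ and $p$ have ends of types (a) and (b). Let $u$ be the exterior solution with data $(0,p)$. Then $0\leq u\leq p$, so $u$ vanishes on the $x_n$-axis and neither end is empty. Suppose that one end were a curve. Near it, $u-p\leq0$ would be harmonic and would vanish on the axis, so $u=p$ there. By unique continuation in the connected set $\{p>0\}\setminus\overline B_1$ we would get $u\equiv p$, contradicting the boundary condition. So both ends are cusps.

\begin{thebibliography}{99}
\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli and A.~Friedman. Variational problems with two phases and their free boundaries. \emph{Trans. Amer. Math. Soc.} 282 (1984), 431--461.
\bibitem{Caf} L.~A. Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.} 4 (1998), 383--402.
\bibitem{CL} L.~A. Caffarelli and Y.~Y. Li. An extension to a theorem of J\"orgens, Calabi, and Pogorelov. \emph{Comm. Pure Appl. Math.} 56 (2003), 549--583.
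\bibitem{EFW} S.~Eberle, A.~Figalli and G.~S. Weiss. Complete classification of global solutions to the obstacle problem. \emph{Ann. of Math.} 201 (2025); arXiv:2208.03108.
\bibitem{ESWS} S.~Eberle, A.~Salib, G.~S. Weiss and H.~Shahgholian. ACF almost monotonicity at infinity with applications to perturbed global solutions. arXiv:2606.31770, 2026.
\bibitem{ESW1} S.~Eberle, H.~Shahgholian and G.~S. Weiss. On global solutions of the obstacle problem. \emph{Duke Math. J.} 172 (2023); arXiv:2005.04915.
\bibitem{ESW2} S.~Eberle, H.~Shahgholian and G.~S. Weiss. The structure of the regular part of the free boundary close to singularities in the obstacle problem. \emph{J. Differential Equations} 377 (2023); arXiv:2204.03337.
\bibitem{FRS} A.~Figalli, X.~Ros-Oton and J.~Serra. Generic regularity of free boundaries for the obstacle problem. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 132 (2020), 181--292.
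\bibitem{FZ} F.~Franceschini and W.~Zato\'n. $C^\infty$ partial regularity of the singular set in the obstacle problem. arXiv:2102.00923.
\bibitem{Karp} L.~Karp. Asymptotic properties of unbounded quadrature domains in the plane. arXiv:1309.7060.
\bibitem{KS} L.~Karp and H.~Shahgholian. Regularity of a free boundary at the infinity point. \emph{Comm. Partial Differential Equations} 25 (2000), 2055--2086.
\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg. Regularity in free boundary problems. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 4 (1977), 373--391.
\bibitem{PSU} A.~Petrosyan, H.~Shahgholian and N.~Uraltseva. \emph{Regularity of Free Boundaries in Obstacle-Type Problems}. Graduate Studies in Mathematics 136, Amer. Math. Soc., 2012.
\bibitem{Sak1} M.~Sakai. Regularity of a boundary having a Schwarz function. \emph{Acta Math.} 166 (1991), 263--297.
\bibitem{Sak2} M.~Sakai. Regularity of boundaries of quadrature domains in two dimensions. \emph{SIAM J. Math. Anal.} 24 (1993), 341--364.
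\bibitem{Sch} D.~G. Schaeffer. Some examples of singularities in a free boundary. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 4 (1977), 133--144.
\end{thebibliography}

\end{document}
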